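\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sech}{sech}

\title{Uniqueness and symmetry breaking for the singular\\ Liouville equation in dimension $d>2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

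\begin{document}
\maketitle

\begin{abstract}
\noindent
For $d>2$ and $\alpha>-1$, we consider the normal solutions of $(-\Delta)^{d/2}u=|z|^{d\alpha}e^{du}$ in $\R^d$, which describe metrics of constant $Q$-curvature on the sphere with two conical points. We prove that the radial solution is unique up to dilations, and we determine its Jacobi fields. We then show that there are no other solutions when $\alpha$ is negative, or positive and small. Finally, we construct non-radial solutions for every $\alpha>1$ if $d\geq5$, and for every $\alpha>1$ with at most one exception if $d\in\{3,4\}$. This differs from the planar case, where symmetry fails only for integer $\alpha$. Our starting point is the description, due to Bertacco and Gwynne, of the spherical average of the log-correlated Gaussian field as a filtered Brownian motion.
\end{abstract}

\tableofcontents

\section{Introduction}
The entire solutions of the singular Liouville equation $-\Delta u=|z|^{2\alpha}e^{2u}$ are the local models for surfaces of constant curvature with conical points and for the blow-up of vortex equations (see e.g.\ \cite{Tro89,BT02}). Those with finite area were classified by Chen and Li \cite{CL91} for $\alpha=0$, and by Prajapat and Tarantello \cite{PT01} for all $\alpha>-1$. There is one radial solution up to dilations, and non-radial solutions exist exactly when $\alpha$ is a non-negative integer. The classification for general $\alpha$ rests on complex analysis, which is not available in higher dimensions.

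In dimension $d>2$, the role of the Gauss curvature is played by the $Q$-curvature, and the corresponding problem reads
\begin{equation}\label{eq:main}
(-\Delta)^{d/2}u=|z|^{d\alpha}e^{du}\quad\text{in }\R^d\;,\qquad \int_{\R^d}|z|^{d\alpha}e^{du}\,dz<\infty\;,\qquad \alpha>-1\;.
\end{equation}
A solution gives a metric $|z|^{2\alpha}e^{2u}|dz|^2$ of constant $Q$-curvature with a conical point at the origin. The solutions that correspond to the planar ones are the \emph{normal} solutions, i.e., those that equal the logarithmic potential of the right-hand side up to a constant. Their metrics have a second conical point at infinity. For $\alpha=0$, they are the round spheres \cite{CY97,Lin98,WX99,Xu05}.

The case $\alpha\neq0$ was studied by Hyder, Mancini and Martinazzi \cite{HMM21}. They constructed a radial normal solution for every $\alpha>-1$, computed the total curvature of normal solutions, and proved radial symmetry for $\alpha<0$. Their work leaves open the two questions that the Prajapat--Tarantello theorem answers in the plane:
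\begin{quote}
Is the radial normal solution unique up to dilations? For $\alpha>0$, is every normal solution radial, at least when $\alpha$ is not an integer?
\end{quote}
Further existence results appear in \cite{KL22,JSY25}, and uniqueness for the one-dimensional equation is treated in \cite{AL22}. There has also been much recent progress on the classification of Delaunay solutions \cite{FK19,ADORW25,JLX26,Kon26}. Those works concern operators of order less than $d$ and complete metrics, and they do not cover \eqref{eq:main}. To our knowledge, both questions above have remained open.

In this paper, we answer the first question positively (Theorem~\ref{th:unique}) and the second negatively (Theorem~\ref{th:break}), in every dimension $d>2$. We also identify the values of $\alpha$ at which the radial solution degenerates (Theorem~\ref{th:jacobi}), and we show that symmetry persists for small positive $\alpha$ (Theorem~\ref{th:rigid}).

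The idea behind the proofs comes from random geometry. The kernel $-\log|z-z'|$ is the covariance of the log-correlated Gaussian field. For even $d$, Bertacco and Gwynne \cite[Theorem~A]{BG25} showed that the spherical average of this field, as a function of the logarithm of the radius, is a Brownian motion passed through an explicit one-sided filter. We use the corresponding identity for the kernel, in every dimension and for every spherical harmonic. It turns the radial part of \eqref{eq:main} into a smoothed one-dimensional Coulomb gas, and it orders the non-radial modes.

\section{Main results}
We first describe the radial solution, and then turn to the question of symmetry. Throughout, $d>2$ is an integer and $\gamma_d=(d-1)!\,|\Sp^d|/2$, so that $-\gamma_d^{-1}\log|z|$ is a fundamental solution of $(-\Delta)^{d/2}$.

\begin{definition}
A measurable function $u$ is a \emph{normal solution} of \eqref{eq:main} if $|z|^{d\alpha}e^{du}\in L^1(\R^d)$ and, for some $c\in\R$,
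\begin{equation}\label{eq:normal}
u(z)=\frac1{\gamma_d}\int_{\R^d}\log\Bigl(\frac{1+|z'|}{|z-z'|}\Bigr)|z'|^{d\alpha}e^{du(z')}\,dz'+c\;.
\end{equation}
Its \emph{dilations} are the normal solutions $u(R\,\cdot)+(1+\alpha)\log R$, for $R>0$.
\end{definition}

\subsection{The radial solution in arbitrary dimension}

\begin{theoremA}[Uniqueness of the radial solution]\label{th:unique}
For every $\alpha>-1$, equation \eqref{eq:main} has exactly one radial normal solution up to dilations. One of these dilations, which we denote by $u_\alpha$, satisfies $u_\alpha(z/|z|^2)=u_\alpha(z)+2(1+\alpha)\log|z|$.
\end{theoremA}

A \emph{Jacobi field} of $u_\alpha$ is a bounded solution $f$ of the linearisation of \eqref{eq:normal}, i.e., of
\[
f(z)=\frac d{\gamma_d}\int_{\R^d}\log\Bigl(\frac{1+|z'|}{|z-z'|}\Bigr)|z'|^{d\alpha}e^{du_\alpha(z')}f(z')\,dz'+c\;,
\]
for some $c\in\R$. Dilations always produce the Jacobi field $z\cdot\nabla u_\alpha+1+\alpha$.

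\begin{theoremA}[Jacobi fields]\label{th:jacobi}
There exists a sequence $0=\alpha_1<\alpha_2<\cdots$, depending only on $d$ and satisfying
\begin{equation}\label{eq:alphal}
1+\alpha_\ell>\frac{d-1}{d}\binom{\ell+d-2}{d-1}\;,
\end{equation}
with the following property. If $\alpha$ is not in the sequence, then the Jacobi fields of $u_\alpha$ are the multiples of $z\cdot\nabla u_\alpha+1+\alpha$. If $\alpha=\alpha_\ell$, then they are spanned by this field and by the functions $f_\ell(|z|)Y(z/|z|)$, where $f_\ell>0$ is fixed and $Y$ ranges over the spherical harmonics of degree $\ell$.
\end{theoremA}

In the plane, one has $\alpha_\ell=\ell-1$. By \eqref{eq:alphal}, the degenerate values are much sparser in higher dimensions. In particular, $\alpha_2>d-2\geq1$.

\subsection{Symmetry and symmetry breaking}
The method of moving planes applies only for $\alpha\leq0$. Our next result gives a full classification in a range that extends past this point.

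\begin{theoremA}[Rigidity]\label{th:rigid}
There exists $\bar\alpha=\bar\alpha(d)>0$ such that, for $\alpha\in(-1,0)\cup(0,\bar\alpha)$, every normal solution of \eqref{eq:main} is a dilation of $u_\alpha$.
\end{theoremA}

For larger $\alpha$, the planar picture breaks down.

\begin{theoremA}[Symmetry breaking]\label{th:break}
Let $\alpha>1$ and, if $d\in\{3,4\}$, assume that $\alpha\neq\alpha_2$. Then \eqref{eq:main} has a normal solution that is not radial. It can be chosen invariant under $O(1)\times O(d-1)$ if $\alpha<\alpha_2$, and under $O(2)\times O(d-2)$ otherwise.
\end{theoremA}

\begin{remark}
We also prove that the set of all normal solutions, modulo dilations, is compact whenever $\alpha$ is not an integer (Proposition~\ref{pr:compact}). We do not decide whether non-radial solutions exist for $\alpha\in[\bar\alpha,1]$.
\end{remark}

\subsection{Outline and comparison with the planar case}
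In Section~\ref{sec:prelim}, we rewrite \eqref{eq:normal} as a mean field equation for an attractive logarithmic gas on the cylinder $\R\times\Sp^{d-1}$. This point of view goes back to \cite{CLMP92,Kie00}. The conical points move to the ends of the cylinder, and $\alpha$ enters only through the inverse temperature $\beta=2d(1+\alpha)$.

In Section~\ref{sec:filter}, we extend the filter representation of \cite{BG25}. In the plane, the radial interaction is $|t|/2$, and the radial equation can be solved in closed form. For $d>2$, it is $|t|/2$ convolved with a symmetric unimodal probability density. The radial force is therefore increasing, and concave on the positive half-line.

Section~\ref{sec:radial} deduces Theorems~\ref{th:unique} and~\ref{th:jacobi} from these two properties. We work with quantile functions, as in McCann's theory of displacement convexity \cite{McC97}, and use Krasnosel'ski\u{\i}'s sliding argument for concave operators \cite{Kra64}.

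In Section~\ref{sec:compact}, we prove a concentration--compactness alternative in the style of \cite{BM91,LS94}, and deduce Theorem~\ref{th:rigid}. On the cylinder, one integration by parts prevents mass from escaping, so no blow-up analysis at the conical points is needed.

Finally, Section~\ref{sec:break} contains the proof of Theorem~\ref{th:break}. For $\alpha>\alpha_2$, we descend the free energy from the unstable radial solution. For $1<\alpha<\alpha_2$, we compute a fixed point index by a homotopy of the type used in \cite{dFLN82}. The latter argument needs $d>2$: only then are the two poles the sole points of $\Sp^{d-1}$ with a finite orbit under $O(d-1)$.

\subsection{Open problems}
\paragraph{The sharp threshold.} The value $\alpha=1$ is the one at which two antipodal bubbles can form. We expect it to be the exact threshold for symmetry.
\begin{problem}
Prove that every normal solution is radial for $\alpha\in(0,1]$.
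\end{problem}
\paragraph{The exceptional value.} Our construction gives no information at one point in low dimensions.
\begin{problem}
For $d\in\{3,4\}$ and $\alpha=\alpha_2$, decide whether a non-radial normal solution exists.
\end{problem}

\section{Background and preliminaries}\label{sec:prelim}
After fixing notation, we transfer the equation to the cylinder in Section~\ref{sub:cyl}. Section~\ref{sub:map} collects the properties of the resulting fixed point map.

\subsection*{Notation}
We view $\CC=\R\times\Sp^{d-1}$ as a subset of $\R^{d+1}$, write its points as $x=(t,\theta)$ and $y=(s,\omega)$, and identify $x$ with $z=e^t\theta$. We set $dx=dt\,d\sigma(\theta)$, where $\sigma$ is the uniform probability measure. A \emph{density} is a probability density with respect to $dx$. It is \emph{radial} if it depends only on $t$, and \emph{centred} if $\int t\rho=0$. We use the kernels
\begin{equation}\label{eq:U}
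U(x,y)=\tfrac12\log\bigl(2\cosh(t-s)-2\theta\cdot\omega\bigr)=\log|e^t\theta-e^s\omega|-\tfrac{t+s}2\;,\qquad L(x,y)=\log^+\frac1{|x-y|}\;.
\end{equation}
We write $U\rho(x)=\int U(x,y)\rho(y)dy$, and similarly $L\rho$. The argument of the first logarithm in \eqref{eq:U} equals $4\sinh^2((t-s)/2)+|\theta-\omega|^2$, and so
\begin{equation}\label{eq:Ubound}
\bigl|U(x,y)-\tfrac12|t-s|+L(x,y)\bigr|\leq C\;,\qquad|\nabla_xU(x,y)|\leq C\bigl(1+|x-y|^{-1}\bigr)\;.
\end{equation}
We shall also need the Brezis--Merle inequality, which follows from Jensen's inequality: for a density $\rho$,
\begin{equation}\label{eq:BM}
\int_{B(x_0,2\delta)}\rho\leq m\quad\text{and}\quad0<pm<d\qquad\implies\qquad\int_{B(x_0,\delta)}e^{pL\rho}\leq C(\delta,p,m)\;.
\end{equation}

\subsection{The equation on the cylinder}\label{sub:cyl}
For a vector field $X=(X^t,X^\theta)$ tangent to $\CC$, we define $D_X(x,y)=X(x)\cdot\nabla_xU+X(y)\cdot\nabla_yU$, that is,
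\begin{equation}\label{eq:DX}
D_X(x,y)=\frac{\sinh(t-s)\,(X^t(x)-X^t(y))+(\theta-\omega)\cdot(X^\theta(x)-X^\theta(y))}{2\cosh(t-s)-2\theta\cdot\omega}\;.
\end{equation}
Two facts can be read off from \eqref{eq:DX}. First, $|D_X|\leq C(\|X\|_\infty+\mathrm{Lip}\,X)$. Second, if $X$ is $C^1$, with $X(x_0)=0$ and $\nabla X(x_0)=\mathrm{Id}$, then $D_X(x,y)\to1$ as $x,y\to x_0$.

\begin{lemma}[Pohozaev identity]\label{lm:poho}
Let $\beta>0$ and let $H\in C^1(\CC)$ have bounded gradient. Let $\rho$ be a positive $C^1$ density such that $\nabla\log\rho=-\beta\int\nabla_xU(\cdot,y)\rho(y)dy+\nabla H$. Then, for every bounded Lipschitz vector field $X$,
\begin{equation}\label{eq:poho}
\int\rho\dv X=\frac\beta2\iint D_X(x,y)\rho(x)\rho(y)\,dx\,dy-\int\rho\,X\cdot\nabla H\;.
\end{equation}
If in addition $t\,\partial_tH\leq0$, then $\iint|t-s|\rho(x)\rho(y)\,dx\,dy\leq2+4/\beta$.
\end{lemma}
\begin{proof}
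For compactly supported $X$, integrate by parts and symmetrise in $x$ and $y$. The general case follows by multiplying $X$ by a cut-off $\chi(t/R)$ and using dominated convergence.

Now take $X=\max(-R,\min(t,R))\,\partial_t$. The left-hand side of \eqref{eq:poho} is at most $1$, and $X\cdot\nabla H\leq0$. Put $\tau=t-s$. As $R\to\infty$, the non-negative function $D_X$ increases to
\[
\frac{\tau\sinh\tau}{2\cosh\tau-2\theta\cdot\omega}\geq\frac\tau2\tanh\frac\tau2\geq\frac{|\tau|}2-1\;,
\]
which gives the second claim.
\end{proof}

For a density $\rho$ with $\int|t|\rho<\infty$, we consider the mean field equation
\begin{equation}\label{eq:MF}
\rho=T_\beta\rho\;,\qquad\text{where}\quad T_\beta\rho=\frac{e^{-\beta U\rho}}{\int e^{-\beta U\rho}}\;.
\end{equation}

\begin{proposition}\label{pr:equiv}
Let $\alpha>-1$ and $\beta=2d(1+\alpha)$. The relation $|z|^{d\alpha}e^{du}dz=2\gamma_d(1+\alpha)\rho\,dx$ is a bijection between the normal solutions of \eqref{eq:main} and the solutions of \eqref{eq:MF}, under which dilations become translations in $t$. Every solution of \eqref{eq:MF} is $C^1$ and satisfies $\rho\asymp e^{-\beta|t|/2}$. If $\alpha>0$, it also satisfies the Kazdan--Warner identity
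\begin{equation}\label{eq:KW}
\int e^{t}\theta\,\rho\,dx=0\;.
\end{equation}
\end{proposition}
\begin{proof}
Let $u$ be a normal solution, and write $|z|^{d\alpha}e^{du}dz=\Lambda\rho\,dx$ with $\rho$ a density. Put $\beta'=d\Lambda/\gamma_d$ and $a=d(1+\alpha)-\beta'/2$. By \eqref{eq:U}, equation \eqref{eq:normal} becomes
\begin{equation}\label{eq:pre}
\log\rho(x)=-\beta'\int\bigl(U(x,y)-\log(2\cosh(s/2))\bigr)\rho(y)\,dy+at+c'\;.
\end{equation}
Thus $\rho\lesssim e^{\beta'L\rho}$ locally, and \eqref{eq:BM} gives $\rho\in L^2_{\rm loc}$. Hence $L\rho$ and $\rho$ are locally bounded, and $\rho\in C^1$. Applying \eqref{eq:poho} with $H=at$ and $X=\partial_t$, we get $a=0$. Therefore $\beta'=\beta$ and $\Lambda=2\gamma_d(1+\alpha)$. By Lemma~\ref{lm:poho}, the first moment of $\rho$ is finite, and so \eqref{eq:pre} is \eqref{eq:MF}. The converse is the same computation read backwards.

By \eqref{eq:Ubound}, a solution satisfies $\rho\asymp e^{-\beta|t|/2+\beta L\rho}$. Small balls have uniformly small mass, so \eqref{eq:BM} bounds the $L^2$ norm of $\rho$ on unit balls uniformly. Hence $L\rho$ is bounded and $\rho\asymp e^{-\beta|t|/2}$.

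Finally, let $X=e^{-t}(\theta_i\partial_t+\nabla_\theta\theta_i)$, which generates a translation of $\R^d$. We have $\dv X=-de^{-t}\theta_i$ and, by \eqref{eq:U}, $D_X=-(e^{-t}\theta_i+e^{-s}\omega_i)/2$. Identity \eqref{eq:poho} extends to this field, because $|D_{\chi(t/R)X}|\lesssim e^{|t|}+e^{|s|}$ and $\beta/2>1$. It gives $(\beta-2d)\int e^{-t}\theta_i\rho=0$. Applying this to the reflected solution $\rho(-t,\theta)$ proves \eqref{eq:KW}.
\end{proof}

\subsection{The mean field map}\label{sub:map}
For $k\in\{1,2\}$, let $\PP_k$ be the set of continuous, exponentially decaying densities of the form $\rho=h(t,\theta_1^2+\cdots+\theta_k^2)$, with $h$ even in its first variable and non-decreasing in its second. By monotonicity, each $\rho\in\PP_k$ satisfies
\begin{equation}\label{eq:cheb}
\int_{\{\theta_1^2+\cdots+\theta_k^2<\delta\}}\rho\leq\sigma\bigl(\theta_1^2+\cdots+\theta_k^2<\delta\bigr)\;,\qquad\forall\,\delta>0\;.
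\end{equation}

\begin{lemma}\label{lm:cone}
The map $T_\beta$ preserves $\PP_1$ and $\PP_2$, and it maps radial densities to radial densities.
\end{lemma}
\begin{proof}
Only the monotonicity needs an argument. For $t\neq s$, the function $-U$ is a power series in $\theta\cdot\omega$ whose non-constant terms have positive coefficients. It thus suffices to show the following: if $h$ is non-decreasing, then
\[
M(\theta)=\int(\theta\cdot\omega)^jh(\omega_1^2+\cdots+\omega_k^2)\,d\sigma(\omega)
\]
is a non-decreasing function of $\theta_1^2+\cdots+\theta_k^2$. By approximation, we may take $h\in C^1$. The integral operator commutes with rotations, so $M$ depends only on $\theta_1^2+\cdots+\theta_k^2$, and
\[
(\theta_d\partial_1-\theta_1\partial_d)M(\theta)=2\int(\theta\cdot\omega)^j\,\omega_1\omega_d\,h'(\omega_1^2+\cdots+\omega_k^2)\,d\sigma(\omega)\;.
\]
In the expansion of $(\theta\cdot\omega)^j$, only the monomials that are odd in $\omega_1$ and $\omega_d$, and even in the other coordinates, contribute. The right-hand side is therefore $\theta_1\theta_d$ times a non-negative function, as required.
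\end{proof}

We define the free energy by
\[
\FF_\beta(\rho)=\int\rho\log\rho+\frac\beta2\int\rho\,U\rho\;.
\]
The next lemma uses a classical iteration for mean field equations (cf.\ \cite{TW96}).

\begin{lemma}\label{lm:descent}
For every $\beta>0$ and $\rho_0\in\PP_2$, there is a solution $\rho\in\PP_2$ of \eqref{eq:MF} with $\FF_\beta(\rho)\leq\FF_\beta(\rho_0)$. If $\rho_0$ is radial, then $\rho$ can be chosen radial.
\end{lemma}
\begin{proof}
Let $\rho\in\PP_2$ and $r\in(0,1)$. By \eqref{eq:cheb}, the set $\{\theta_1^2+\theta_2^2<4r\}$ has mass $O(r)$. A ball of radius $r$ that is not contained in this set has at least a constant times $r^{-1/2}$ disjoint images under $O(2)$. Every ball of radius $r$ thus has mass $O(r^{1/2})$, and so $L\rho\leq C$ uniformly on $\PP_2$. Since $\rho$ is centred, \eqref{eq:Ubound} and Jensen's inequality give
\begin{equation}\label{eq:coercive}
\FF_\beta(\rho)\geq\int\rho\log\rho+\frac\beta4\int|t|\rho-C\geq\frac\beta8\int|t|\rho-C'\;.
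\end{equation}
Next, put $\eta=\rho-T_\beta\rho$. The kernel $-\log|z-z'|$ is positive definite on measures of total mass zero, so $\int\eta\,U\eta\leq0$. A direct computation and Pinsker's inequality yield
\begin{equation}\label{eq:decrease}
\FF_\beta(\rho)-\FF_\beta(T_\beta\rho)=\int\rho\log\frac{\rho}{T_\beta\rho}-\frac\beta2\int\eta\,U\eta\geq\frac12\|\eta\|_{L^1}^2\;.
\end{equation}

Let $\rho_j=T_\beta^j\rho_0$. By \eqref{eq:coercive} and \eqref{eq:decrease}, the first moments of the $\rho_j$ are bounded and $\|\rho_j-T_\beta\rho_j\|_{L^1}\to0$. By \eqref{eq:Ubound}, we have $\rho_j\lesssim e^{-\beta|t|/2}$ and $|\nabla\log\rho_j|\lesssim1$, uniformly in $j\geq2$. A subsequence therefore converges uniformly, and by dominated convergence its limit has the required properties.
\end{proof}

We close this section with the functional setting used in Sections~\ref{sec:compact} and~\ref{sec:break}. Let $\XX$ be the space of continuous functions on $\CC$ with $\|\eta\|=\sup e^{2|t|}|\eta|<\infty$, and let $\XX_0$ be the subspace where $\int\eta=0$. By \eqref{eq:Ubound},
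\begin{equation}\label{eq:Ueta}
\|U\eta\|_\infty+\|\nabla U\eta\|_\infty\lesssim\|\eta\|\;,\qquad\forall\,\eta\in\XX_0\;.
\end{equation}
For $\kappa\geq0$, we define a perturbation of $T_\beta$ by
\[
T_{\beta,\kappa}\rho=\frac{e^{-\beta U\rho+\kappa W}}{\int e^{-\beta U\rho+\kappa W}}\;,\qquad W(t,\theta)=\tfrac12\theta_1^2+\sech t\;.
\]
By Lemma~\ref{lm:cone}, this map preserves $\PP_1$.

Suppose that $\beta>4$. By \eqref{eq:Ubound}, \eqref{eq:Ueta} and the Arzel\`a--Ascoli theorem, $(\kappa,\rho)\mapsto T_{\beta,\kappa}\rho$ is continuous on the densities in $\XX$, and it maps bounded sets to relatively compact subsets of $\XX$. If $\rho$ solves \eqref{eq:MF}, then $T_\beta(\rho+\eta)$ is proportional to $\rho e^{-\beta U\eta}$. Hence, for small $\eta\in\XX_0$,
\begin{equation}\label{eq:lin}
T_\beta(\rho+\eta)=\rho+A\eta+O(\|\eta\|^2)\;,\qquad A\eta=-\beta\rho\Bigl(U\eta-\int\rho\,U\eta\Bigr)\;.
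\end{equation}
The operator $A$ is compact on $\XX_0$, and the constant in the error term depends only on upper bounds for $\beta$ and $\|\rho\|$.

\section{Spherical averages of the logarithmic kernel}\label{sec:filter}
In this section, we factorise the components of $U$ in spherical harmonics. By the Funk--Hecke theorem, there are even functions $\bar U$ and $K_\ell$ such that, for every spherical harmonic $Y$ of degree $\ell\geq1$,
\[
\int U(x,y)\,d\sigma(\omega)=\bar U(t-s)\;,\qquad\int U(x,y)Y(\omega)\,d\sigma(\omega)=-K_\ell(t-s)Y(\theta)\;.
\]
These functions are continuous. For $s>0$ and $\ell\geq1$, we set
\[
g(s)=(d-2)e^{-2s}(1-e^{-2s})^{\frac{d-4}2}\;,\qquad g_\ell(s)=e^{-\ell s}(1-e^{-2s})^{\frac{d-2}2}\;,
\]
and we extend them by zero to $s\leq0$. Note that $g$ is a probability density. We write $\check g(s)=g(-s)$.

\begin{proposition}\label{pr:filter}
The function $\bar U$ is $C^1$, and its second derivative in the sense of distributions is $J=g*\check g$. Moreover, $K_\ell=g_\ell*\check g_\ell$ for all $\ell\geq1$.
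\end{proposition}

The function $\bar U''$ is the covariance of the derivative of the spherical average process. For even $d$, the first statement is therefore a consequence of \cite[Theorem~A]{BG25}. The proof below does not depend on the parity of $d$.

\begin{proof}
We write $(\mu)_j=\mu(\mu+1)\cdots(\mu+j-1)$. For $r\in(0,1)$ and $Y$ of degree $\ell\geq0$, we have the classical expansion
\begin{equation}\label{eq:gegen}
\int|r\theta-\omega|^{-2\mu}Y(\omega)\,d\sigma(\omega)=Y(\theta)\sum_{j\geq0}a_j(\mu)r^{\ell+2j}\;,\qquad a_j(\mu)=\frac{(\mu)_{\ell+j}\,(\mu+1-d/2)_j}{j!\,(d/2)_{\ell+j}}\;.
\end{equation}
Indeed, $a_0(\mu)$ comes from the term $(\mu)_\ell(2r\theta\cdot\omega)^\ell/\ell!$ of the integrand. Applying the Laplacian in the variable $r\theta$ gives the recursion $j(j+\ell+d/2-1)a_j(\mu)=\mu(\mu+1-d/2)a_{j-1}(\mu+1)$, which determines the other coefficients.

For $\tau=t-s>0$ and $r=e^{-\tau}$, we have $U=\tau/2+\log|r\theta-\omega|$. Differentiating \eqref{eq:gegen} at $\mu=0$, we get
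\[
K_\ell(\tau)=\frac12\sum_{j\geq0}\frac{(\ell+j-1)!\,(1-d/2)_j}{j!\,(d/2)_{\ell+j}}r^{\ell+2j}\;,\qquad\bar U(\tau)=\frac\tau2-\frac12\sum_{j\geq1}\frac{(1-d/2)_j}{j\,(d/2)_j}r^{2j}\;.
\]
On the other hand, the substitution $v=e^{-2s}$ gives
\begin{align*}
g_\ell*\check g_\ell(\tau)&=\frac{r^\ell}2\int_0^1v^{\ell-1}(1-v)^{\frac d2-1}(1-r^2v)^{\frac d2-1}dv\;,\\
g*\check g(\tau)&=\frac{(d-2)^2r^2}2\int_0^1v(1-v)^{\frac d2-2}(1-r^2v)^{\frac d2-2}dv\;.
\end{align*}
We expand the last factor in each integral in powers of $r^2v$ and evaluate the beta integrals. The first line becomes the series for $K_\ell(\tau)$. The second becomes
\[
-2\sum_{j\geq1}\frac{j\,(1-d/2)_j}{(d/2)_j}r^{2j}=\bar U''(\tau)\;.
\]
Finally, $\bar U'(+\infty)=1/2=\int_0^\infty J$. Hence $\bar U'(0+)=0$, and $\bar U''$ has no atom at the origin.
\end{proof}

We record the consequences that will be used later. Here $\mathrm B$ is the beta function, and a hat denotes the Fourier transform.

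\begin{corollary}\label{co:kernel}
The following properties hold.
\begin{itemize}
\item[\rm(K1)] The function $V=\bar U'$ is odd, increasing, and concave on $[0,\infty)$, with $V(+\infty)=1/2$.
\item[\rm(K2)] Each $K_\ell$ is positive, non-increasing on $[0,\infty)$, and vanishes at infinity. Moreover, $K_{\ell+1}<K_\ell$ and $K_\ell(0)=\mathrm B(\ell,d-1)/2$.
\item[\rm(K3)] For $\ell\geq1$ and $\xi\neq0$, we have $\widehat K_\ell(\xi)<\widehat J(\xi)/\xi^2$.
\end{itemize}
\end{corollary}
\begin{proof}
The functions $g_\ell$ are log-concave, and so is $g$ when $d\geq4$. Their autocorrelations are then even and log-concave, hence non-increasing on $(0,\infty)$. For $d=3$, the function $g$ decreases on $(0,\infty)$, and so does $J$. Together with $J>0$, $g_{\ell+1}<g_\ell$ on $(0,\infty)$, and $K_\ell(0)=\int g_\ell^2$, this proves (K1) and (K2).

For (K3), a beta integral gives $\widehat K_\ell(\xi)=\frac14|\mathrm B((\ell+i\xi)/2,d/2)|^2$, and the same expression at $\ell=0$ equals $\widehat J(\xi)/\xi^2$. Let $\psi$ be the digamma function. For $p>0$ and $v\in\R$,
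\[
\partial_p\log|\mathrm B(p+iv,d/2)|=-\operatorname{Re}\frac1{p+iv}-\int_{p+1}^{p+d/2}\operatorname{Re}\psi'(q+iv)\,dq\;.
\]
For $q\geq1$, the number $2\operatorname{Re}\psi'(q+iv)$ is the Fourier transform at $v$ of $e^{-(q-1/2)|s|}\cdot s/(2\sinh(s/2))$. This is a product of two positive definite functions, so its Fourier transform is non-negative. The derivative above is therefore negative, and (K3) follows.
\end{proof}

\section{The radial solution}\label{sec:radial}
We prove Theorem~\ref{th:unique} in Section~\ref{sub:unique}, by a comparison principle that also controls the dependence on $\beta$. We then use this control in Section~\ref{sub:jacobi} to prove Theorem~\ref{th:jacobi}.

\subsection{Uniqueness and monotonicity}\label{sub:unique}
The \emph{quantile function} $q:(0,1)\to\R$ of a positive radial density $\rho$ is defined by $\int_{-\infty}^{q(v)}\rho=v$. It satisfies $q'=1/\rho(q)$.

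\begin{proposition}\label{pr:compare}
Let $0<\beta_1\leq\beta_2$. For $i\in\{1,2\}$, let $q_i$ be the quantile function of a radial solution of \eqref{eq:MF} with $\beta=\beta_i$. Then
\[
\frac{\beta_1}{\beta_2}\leq\frac{q_2'}{q_1'}\leq1\qquad\text{on }(0,1)\;.
\]
\end{proposition}
\begin{proof}
A radial solution satisfies $\rho'=-\beta\rho\,(V*\rho)$. Integrating over $(-\infty,t)$ and using that $V$ is odd, we get
\[
\rho(t)=\beta\iint_{s<t<s'}V(s'-s)\rho(s)\rho(s')\,ds\,ds'\;.
\]
In terms of the quantile functions, this reads
\begin{equation}\label{eq:quant}
\frac1{q_i'(v)}=\beta_i\int_0^v\int_v^1V\Bigl(\int_{v_1}^{v_2}q_i'\Bigr)\,dv_2\,dv_1\;.
\end{equation}
Since $V(+\infty)=1/2$, it follows that $v(1-v)q_i'(v)\to2/\beta_i$ as $v\to0$ and as $v\to1$. Put $r=\beta_1/\beta_2\leq1$. The ratio $q_2'/q_1'$ is positive and continuous, and it tends to $r$ at both endpoints. Let $m$ and $M$ be its infimum and supremum, so that $0<m\leq r\leq M<\infty$.

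Suppose that $M>1$. By (K1), we have $V(M\tau)\leq MV(\tau)$ for $\tau>0$. Thus \eqref{eq:quant} gives $1/q_2'\leq(M/r)/q_1'$, that is,
\begin{equation}\label{eq:mM}
mM\geq r\;.
\end{equation}
Similarly, $V(m\tau)\geq mV(\tau)$ gives $mM\leq r$, which forces $m<1$. But then $V(m\tau)>mV(\tau)$ for all large $\tau$, and so $q_2'(v)/q_1'(v)<r/m$ for every $v\in(0,1)$. Since $M>r$, the supremum is attained in $(0,1)$. Hence $mM<r$, which contradicts \eqref{eq:mM}.

We conclude that $M\leq1$. As $V$ is increasing, \eqref{eq:quant} then gives $m\geq r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:unique}]
Lemma~\ref{lm:descent} provides a radial solution of \eqref{eq:MF} that is even in $t$. By Proposition~\ref{pr:compare} with $\beta_1=\beta_2$, the quantile functions of two radial solutions differ by a constant, so the solutions are translates of each other. The theorem follows from Proposition~\ref{pr:equiv}, since evenness in $t$ is the stated inversion symmetry.
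\end{proof}

From now on, $\rho_\beta$ denotes the even radial solution and $q_\beta$ its quantile function.

\subsection{Identification of the Jacobi fields}\label{sub:jacobi}
We begin with the radial mode.

\begin{lemma}\label{lm:poincare}
Let $\rho=\rho_\beta$, let $f:\R\to\R$ be bounded and continuous with $\int f\rho=0$, and put $\Phi(t)=\int_{-\infty}^tf\rho$. Then
\[
-\beta\int f\rho\;\bar U*(f\rho)=\beta\int\Phi\;J*\Phi\leq\int f^2\rho\;,
\]
with equality if and only if $f$ is a multiple of $\rho'/\rho$.
\end{lemma}
\begin{proof}
The first identity follows from Proposition~\ref{pr:filter} by integrating by parts twice. Write $\Phi=\rho\varphi$. Since $\rho\asymp e^{-\beta|t|/2}$ and $\rho'/\rho$ is bounded, both $\varphi$ and $\varphi'=f-\varphi\rho'/\rho$ are bounded. Using $(\log\rho)''=-\beta J*\rho$ and integrating by parts, we get
\[
\int f^2\rho=\int\frac{(\Phi')^2}{\rho}=\int(\varphi')^2\rho+\beta\int\varphi^2\rho\;J*\rho\;.
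\]
Therefore,
\[
\int f^2\rho-\beta\int\Phi\;J*\Phi=\int(\varphi')^2\rho+\frac\beta2\iint J(t-s)\bigl(\varphi(t)-\varphi(s)\bigr)^2\rho(t)\rho(s)\,dt\,ds\;.
\]
The right-hand side is non-negative, and it vanishes exactly when $\varphi$ is constant.
\end{proof}

For $\ell\geq1$, we consider the operator $A_\ell f=\beta K_\ell*(\rho_\beta f)$ on $L^2(\rho_\beta\,dt)$. It is self-adjoint, with a bounded, continuous and positive kernel. By the Perron--Frobenius theorem, its norm $\lambda_\ell(\beta)$ is a simple eigenvalue, and it is the only one with a positive eigenfunction. This eigenfunction is bounded, continuous and even.

\begin{lemma}\label{lm:eigen}
The map $\beta\mapsto\lambda_\ell(\beta)$ is an increasing homeomorphism of $(0,\infty)$, and $\lambda_{\ell+1}(\beta)<\lambda_\ell(\beta)<\beta K_\ell(0)$. All the other eigenvalues of $A_\ell$ are smaller than $1$.
\end{lemma}
\begin{proof}
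After the substitution $t=q_\beta(v)$, the number $\lambda_\ell(\beta)/\beta$ is the norm on $L^2(0,1)$ of the operator with kernel $K_\ell(q_\beta(v)-q_\beta(v'))$. By Proposition~\ref{pr:compare} and (K2), this kernel is continuous and non-decreasing in $\beta$, and strictly decreasing in $\ell$. It is bounded by $K_\ell(0)$ and is not constant. This proves the first sentence.

If another eigenvalue were at least $1$, a combination of two eigenfunctions would give a bounded continuous $f\neq0$ with $\int f\rho_\beta=0$ and $\langle A_\ell f,f\rangle\geq\int f^2\rho_\beta$. However, Plancherel's theorem, (K3) and Lemma~\ref{lm:poincare} show that
\[
\langle A_\ell f,f\rangle<\beta\int\Phi\;J*\Phi\leq\int f^2\rho_\beta\;.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:jacobi}]
We define $\alpha_\ell$ by $\lambda_\ell(2d(1+\alpha_\ell))=1$. By Lemma~\ref{lm:eigen}, the sequence is well defined and strictly increasing, and $2d(1+\alpha_\ell)>1/K_\ell(0)$. By (K2), the last inequality is \eqref{eq:alphal}.

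On the cylinder, a Jacobi field satisfies $f=-\beta U(f\rho_\beta)-\frac\beta2t\int f\rho_\beta+c$. Since $f$ stays bounded as $t\to+\infty$, \eqref{eq:Ubound} forces $\int f\rho_\beta=0$. The Jacobi fields are thus the bounded solutions of
\begin{equation}\label{eq:jacobi}
f=-\beta U(f\rho_\beta)+c\;,\qquad\int f\rho_\beta=0\;.
\end{equation}
This equation decouples in spherical harmonics. The radial component gives equality in Lemma~\ref{lm:poincare}, so it is a multiple of $\rho_\beta'/\rho_\beta=d(z\cdot\nabla u_\alpha+1+\alpha)$. Each component of degree $\ell\geq1$ is a fixed point of $A_\ell$. By Lemma~\ref{lm:eigen}, a non-zero fixed point exists exactly when $\alpha=\alpha_\ell$, and it is then a multiple of the positive eigenfunction.

It remains to check that $\alpha_1=0$. For $\alpha=0$, we have $u_0=-\log(1+|z|^2)+c$, and its translates in $\R^d$ are normal solutions. Differentiating in the centre gives the Jacobi field $\theta_1\sech t$. Hence $\sech$ is a positive fixed point of $A_1$, and so $\lambda_1(2d)=1$.
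\end{proof}

\section{Compactness and rigidity}\label{sec:compact}
The goal of this section is to prove Theorem~\ref{th:rigid}. We first describe how a sequence of solutions can degenerate. We allow for the external field $\kappa W$, which will be needed in Section~\ref{sec:break}.

\begin{proposition}\label{pr:compact}
Let $\beta_j\to\beta>0$, and let $(\kappa_j)$ be non-negative and bounded. Let $\rho_j$ be bounded centred densities with $\rho_j=T_{\beta_j,\kappa_j}\rho_j$. Then, along a subsequence, one of the following holds.
\begin{itemize}
\item[\rm(C1)] We have $\rho_j\lesssim e^{-\beta_j|t|/2}$ and $|\nabla\log\rho_j|\lesssim1$, uniformly in $j$.
\item[\rm(C2)] The number $N=\beta/(2d)$ is an integer, and $\rho_j$ converges weakly to the uniform probability measure on a set $\Sigma\subset\{t=0\}$ of $N$ points. Moreover, $\int_{\{\operatorname{dist}(\cdot,\Sigma)\geq r\}}e^{a|t|}\rho_j\to0$ for all $r>0$ and $a<\beta/2$.
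\end{itemize}
\end{proposition}
\begin{proof}
By Lemma~\ref{lm:poho} and Jensen's inequality, $\int|t|\rho_j$ is bounded. We may thus assume that $\rho_j$ converges weakly to a probability measure $\nu$. Let $Z_j$ be the normalising constant in $T_{\beta_j,\kappa_j}\rho_j$. By \eqref{eq:Ubound}, uniformly in $j$,
\begin{equation}\label{eq:two}
\rho_j\asymp Z_j^{-1}\exp\bigl(-\beta_j|t|/2+\beta_jL\rho_j\bigr)\;,
\end{equation}
and in particular $Z_j\gtrsim1$. Consider the finite set $\Sigma=\{x:\beta\nu(\{x\})\geq d\}$, and put $\Omega_r=\{\operatorname{dist}(\cdot,\Sigma)\geq r\}$, with $\Omega_r=\CC$ if $\Sigma$ is empty.

\textbf{Step 1:} Choose $p>1$ and $m>0$ such that $p\beta m<d$ and every atom outside $\Sigma$ has mass less than $m$. Given $r>0$, there is $\delta>0$ such that $\int_{B(x_0,2\delta)}\rho_j\leq m$ for all $x_0\in\Omega_r$ and all large $j$. Otherwise, tightness would produce an atom of mass at least $m$ in $\Omega_r$. By \eqref{eq:BM}, for large $j$,
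\begin{equation}\label{eq:Lp}
\sup_{x_0\in\Omega_r}\int_{B(x_0,\delta)}e^{p\beta_jL\rho_j}\leq C\;.
\end{equation}

\textbf{Step 2:} Suppose that $Z_j$ is bounded along a subsequence. For every $x_0$, lower semicontinuity gives $\liminf_jL\rho_j\geq\nu(\{x_0\})L(\cdot,x_0)$. By \eqref{eq:two} and Fatou's lemma, $|x-x_0|^{-\beta\nu(\{x_0\})}$ is locally integrable, and so $\Sigma$ is empty. Then \eqref{eq:two} and \eqref{eq:Lp} bound $\rho_j$ in $L^p$ on unit balls uniformly. By H\"older's inequality, $L\rho_j$ is uniformly bounded, and (C1) follows from \eqref{eq:two} and \eqref{eq:Ubound}.

\textbf{Step 3:} Suppose that $Z_j\to\infty$. Then \eqref{eq:two} and \eqref{eq:Lp} give the last assertion of (C2). In particular, $\nu$ is carried by $\Sigma$ and is centred.

Fix $x_0\in\Sigma$. Let $X$ be a smooth vector field with $X(x_0)=0$ and $\nabla X(x_0)=\mathrm{Id}$, whose support is compact and avoids the other points of $\Sigma$. The bounded function $D_X$ tends to $1$ at $(x_0,x_0)$, and to $0$ at the other points of $\Sigma\times\Sigma$. Passing to the limit in \eqref{eq:poho}, we get $d\,\nu(\{x_0\})=\beta\nu(\{x_0\})^2/2$. Every atom thus has mass $2d/\beta$.

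Finally, suppose that $\Sigma\not\subset\{t=0\}$. Since $\nu$ is centred, the largest height $t_*$ of an atom is positive, and some atom lies strictly lower. Let $X=\chi(t)\partial_t$, where $\chi$ is smooth and non-decreasing, equals $1$ near $t_*$, and vanishes for $t\leq0$ and near the other heights. The left-hand side of \eqref{eq:poho} tends to $0$. On the right-hand side, $X\cdot\nabla W\leq0$ and $D_X\geq0$, and $D_X$ is positive at a pair of distinct atoms. This is a contradiction, and (C2) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rigid}]
For $\alpha<0$, the result follows from Lemma~\ref{lm:planes} and Theorem~\ref{th:unique}. For $\alpha>0$, we argue by contradiction. Let $\beta_j\downarrow2d$, and let $\rho_j\neq\rho_{\beta_j}$ be centred solutions of \eqref{eq:MF}.

If (C2) held, we would have $N=1$, and $\int e^t\theta\rho_j$ would tend to a unit vector. This contradicts \eqref{eq:KW}. Hence (C1) holds and, since $d>2$, a subsequence converges in $\XX$ to a centred solution with $\beta=2d$ that satisfies \eqref{eq:KW}. By Lemma~\ref{lm:planes} and Theorem~\ref{th:unique}, the limit is $\rho_{2d}$. The same argument applies to the sequence $\rho_{\beta_j}$.

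Put $\eta_j=\rho_j-\rho_{\beta_j}$. By \eqref{eq:lin} and \eqref{eq:Ueta}, a subsequence of $\eta_j/\|\eta_j\|$ converges in $\XX_0$ to some $\eta\neq0$ with $\eta=A\eta$, where $A$ is the linearisation at $\rho_{2d}$. Thus $\eta/\rho_{2d}$ is a bounded solution of \eqref{eq:jacobi}. By Theorem~\ref{th:jacobi} and its proof, there are $c_0\in\R$ and $c\in\R^d$ such that
\[
\eta=c_0\,\rho_{2d}'+(c\cdot\theta)\,\rho_{2d}\sech t\;.
\]
The identities $\int t\eta_j=0$ and $\int e^t\theta\eta_j=0$ pass to the limit. The first gives $c_0=0$ and the second gives $c=0$, which contradicts $\eta\neq0$.
\end{proof}

\section{Non-radial solutions}\label{sec:break}
We split the proof of Theorem~\ref{th:break} according to the stability of the radial solution. Section~\ref{sub:unstable} treats the case $\alpha\geq\alpha_2$, and Section~\ref{sub:stable} the case $1<\alpha<\alpha_2$. Throughout, $\beta=2d(1+\alpha)$.

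\subsection{The unstable regime}\label{sub:unstable}
\begin{proposition}\label{pr:unstable}
Suppose that $\alpha>\alpha_2$, or that $\alpha=\alpha_2$ and $d\geq5$. Then \eqref{eq:MF} has a non-radial solution in $\PP_2$.
\end{proposition}
\begin{proof}
Let $f>0$ be the principal eigenfunction of $A_2$, and let $Y=\theta_1^2+\theta_2^2-2/d$, a spherical harmonic of degree $2$. For small $\varepsilon>0$, the density $\rho^\varepsilon=\rho_\beta(1+\varepsilon fY)$ belongs to $\PP_2$. Since $\log\rho_\beta+\beta U\rho_\beta$ is constant, Taylor's formula gives
\[
\FF_\beta(\rho^\varepsilon)-\FF_\beta(\rho_\beta)=\frac{\varepsilon^2}2\bigl(1-\lambda_2(\beta)\bigr)\int f^2Y^2\rho_\beta-\frac{\varepsilon^3}6\int f^3Y^3\rho_\beta+O(\varepsilon^4)\;.
\]
If $\alpha>\alpha_2$, the first term is negative by Lemma~\ref{lm:eigen}. If $\alpha=\alpha_2$, the first term vanishes. Under $\sigma$, the variable $\theta_1^2+\theta_2^2$ has the beta distribution with parameters $(1,d/2-1)$, whose third central moment is positive for $d\geq5$. The second term is then negative.

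In both cases, $\FF_\beta(\rho^\varepsilon)<\FF_\beta(\rho_\beta)$ for small $\varepsilon$. By Lemma~\ref{lm:descent}, there is a solution in $\PP_2$ with free energy below $\FF_\beta(\rho_\beta)$. It is not radial, by Theorem~\ref{th:unique}.
\end{proof}

\subsection{The stable regime}\label{sub:stable}
We now work in the closed convex set $\mathcal K=\PP_1\cap\XX$. We use the fixed point index $i(T,O)$ of a compact map $T$ into $\mathcal K$ on a bounded, relatively open set $O\subset\mathcal K$; see \cite[Section~11]{Ama76}. It is defined when $T$ has no fixed point on the relative boundary of $O$. It is additive in $O$, and invariant under compact homotopies with no fixed point on that boundary. It vanishes if $T$ has no fixed point, and it equals $1$ if $T$ is constant with value in $O$.

\begin{lemma}\label{lm:total}
Let $\alpha>1$. There exist $R,\kappa_*>0$ such that every fixed point of $T_{\beta,\kappa}$ in $\mathcal K$, with $\kappa\in[0,\kappa_*]$, satisfies $\|\rho\|<R$, and such that $T_{\beta,\kappa_*}$ has no fixed point in $\mathcal K$.
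\end{lemma}
\begin{proof}
Note that $\beta>4d$, and put $x_\pm=(0,\pm e_1)$.

\textbf{Step 1:} We show that there is no fixed point for large $\kappa$. Suppose instead that $\rho_j=T_{\beta,\kappa_j}\rho_j\in\mathcal K$ with $\kappa_j\to\infty$. By Lemma~\ref{lm:poho}, we may assume that $\rho_j$ converges weakly to a probability measure $\nu$. For $X=-\nabla W$, identity \eqref{eq:poho} reads
\begin{equation}\label{eq:pohoW}
\int\rho_j\dv X=\frac\beta2\iint D_X(x,y)\rho_j(x)\rho_j(y)\,dx\,dy+\kappa_j\int|X|^2\rho_j\;.
\end{equation}
The first two integrals are bounded, so $\nu$ is carried by the zero set of $X$. This set consists of $x_\pm$ and of $\{t=0,\,\theta_1=0\}$, and the latter has no mass by \eqref{eq:cheb}. By symmetry, $\nu=(\delta_{x_+}+\delta_{x_-})/2$.

At both points $x_\pm$, we have $X=0$ and $\nabla X=\mathrm{Id}$. Dropping the last term in \eqref{eq:pohoW} and passing to the limit, we obtain $d\geq\beta/4$, which is a contradiction.

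\textbf{Step 2:} We show that the fixed points are bounded when $\kappa$ is bounded. Apply Proposition~\ref{pr:compact} to a sequence of them. In case (C2), the finite set $\Sigma\subset\{t=0\}$ is invariant under $O(1)\times O(d-1)$. Since $d>2$, this forces $\Sigma=\{x_+,x_-\}$, and hence $\beta=4d$, which is excluded. Therefore (C1) holds along a subsequence, and it gives a bound in $\XX$.
\end{proof}

\begin{lemma}\label{lm:local}
Let $1<\alpha<\alpha_2$. For all small $\varepsilon>0$, the set $O_\varepsilon=\{\rho\in\mathcal K:\|\rho-\rho_\beta\|<\varepsilon\}$ satisfies $i(T_\beta,O_\varepsilon)=1$.
\end{lemma}
\begin{proof}
By homotopy invariance, it suffices to show that the maps $aT_\beta+(1-a)\rho_\beta$, for $a\in[0,1]$, have no fixed point in $\mathcal K\setminus\{\rho_\beta\}$ close to $\rho_\beta$. Suppose that they do. By \eqref{eq:lin} and the compactness of $A$, we obtain $a\in(0,1]$ and a non-zero $\eta\in\XX_0$, even in $t$ and in $\theta$, with $\eta=aA\eta$. The function $f=\eta/\rho_\beta$ is then bounded, and
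\begin{equation}\label{eq:form}
\int f^2\rho_\beta=-a\beta\int\eta\,U\eta\;.
\end{equation}

We expand $f$ in spherical harmonics. Its radial component is even in $t$, while $\rho_\beta'/\rho_\beta$ is odd. Hence Lemma~\ref{lm:poincare} holds for this component with strict inequality, unless the component vanishes. The component of degree $1$ vanishes, because $f$ is even in $\theta$. For $\ell\geq2$, Lemma~\ref{lm:eigen} gives $\lambda_\ell(\beta)\leq\lambda_2(\beta)<1$. Summing over the components, we get $-\beta\int\eta\,U\eta<\int f^2\rho_\beta$, which contradicts \eqref{eq:form}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:break}]
By Propositions~\ref{pr:equiv} and~\ref{pr:unstable}, it remains to consider $1<\alpha<\alpha_2$. By Lemma~\ref{lm:total} and homotopy invariance in $\kappa$, the index of $T_\beta$ on $\{\rho\in\mathcal K:\|\rho\|<R\}$ is $0$. By Lemma~\ref{lm:local} and additivity, $T_\beta$ has a fixed point in $\mathcal K$ different from $\rho_\beta$. This fixed point is even in $t$, so it is not radial by Theorem~\ref{th:unique}. Proposition~\ref{pr:equiv} turns it into the required normal solution.
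\end{proof}

\appendix
\section{Moving planes for non-positive $\alpha$}
For completeness, we prove the symmetry statement used in Section~\ref{sec:compact}. It is known (see \cite{HMM21} for $\alpha<0$ and \cite{Xu05} for $\alpha=0$), and we follow the integral form of the method of moving planes from \cite{CLO06}.

\begin{lemma}\label{lm:planes}
Let $\rho$ solve \eqref{eq:MF} with $\beta=2d(1+\alpha)$. If $\alpha<0$, or if $\alpha=0$ and \eqref{eq:KW} holds, then $\rho$ is radial.
\end{lemma}
\begin{proof}
Let $u$ be the corresponding normal solution, and write $\rho\,dx=h\,dz$. Then $h$ is proportional to $|z|^{d\alpha}e^{du}$. By Proposition~\ref{pr:equiv}, we have $e^{du}\asymp(1+|z|)^{-\beta}$, and $u$ is continuous away from the origin.

For $\lambda>0$, let $z^\lambda$ be the reflection of $z$ in $\{z_1=\lambda\}$. On the half-space $H_\lambda=\{z_1>\lambda\}$, we have $|z^\lambda|<|z|$. The function $w_\lambda(z)=d(u(z)-u(z^\lambda))$ is therefore bounded above on $H_\lambda$, and it satisfies
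\begin{equation}\label{eq:planes}
w_\lambda(z)=\beta\int_{H_\lambda}\log\Bigl(\frac{|z-\zeta^\lambda|}{|z-\zeta|}\Bigr)\bigl(h(\zeta)-h(\zeta^\lambda)\bigr)\,d\zeta\;.
\end{equation}
Since $\alpha\leq0$, we have $h(\zeta)-h(\zeta^\lambda)\leq h(\zeta)(1-e^{-w_\lambda(\zeta)})\leq h(\zeta)w_\lambda(\zeta)$.

The kernel in \eqref{eq:planes} is positive and at most $\log(1+2|\zeta|/|z-\zeta|)$. By \eqref{eq:U} and \eqref{eq:Ubound}, this is at most $C+L(x,y)$, where $x,y\in\CC$ correspond to $z,\zeta$. As $\rho$ is bounded, the Cauchy--Schwarz inequality gives
\[
\sup_{H_\lambda}w_\lambda^+\leq C\,m(\lambda)^{1/2}\sup_{H_\lambda}w_\lambda^+\;,\qquad m(\lambda)=\int_{H_\lambda\cap\{w_\lambda>0\}}h\;,
\]
with $C$ independent of $\lambda$. Thus $w_\lambda\leq0$ on $H_\lambda$ as soon as $m(\lambda)$ is small.

Let $I$ be the set of $\lambda>0$ for which $w_\lambda\leq0$ on $H_\lambda$. It contains all large $\lambda$ and is closed in $(0,\infty)$. If $\lambda\in I$, then $h(\zeta)\leq h(\zeta^\lambda)$ on $H_\lambda$. Equality cannot hold everywhere: the inequality is strict if $\alpha<0$, and the barycentre of $h$ is the origin if $\alpha=0$. By \eqref{eq:planes}, we get $w_\lambda<0$ on $H_\lambda$, and so $m(\lambda')\to0$ as $\lambda'\to\lambda$. Hence $I$ is also open, and $I=(0,\infty)$. Letting $\lambda\to0$, and repeating the argument in every direction, we conclude that $u$ is radial.
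\end{proof}

\end{document}
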